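# Divided power algebras over an operad, by reduction to characteristic zero

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ikonicoff described the divided power algebras over a reduced operad, over any field, by operations and eight relations. We give a short proof. Forgetting the addition of an operad and linearising again lifts it, together with all its invariant elements, to a torsion-free operad. The relations can then be checked over $\mathbb Q$, where the operations are $x(a^r)/r!$. The same method gives Ikonicoff's theorems on set operads and on level algebras.

## 1. Earlier work and what is new

Fresse [F] attached to each reduced operad $P$ a monad $\Gamma(P)$. Its algebras are the classical divided power algebras for $P=Com$, and the restricted Lie algebras for $P=Lie$. Cesaro [C] described the pre-Lie case by operations and relations, and Verstraete [V] treated its graded version.

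The description for every reduced operad over every field is the main theorem of Ikonicoff [I]. Later work such as [DFI] quotes it from there, and I know of no other proof. The main computation in [I], given in its Appendix A, evaluates the monad multiplication on nested sums over cosets. It reindexes them through wreath products until an inverse norm map can be applied.

The theorem proved here is Ikonicoff's, with no added hypothesis. The proof is simpler in two ways.

1. **The coset computation disappears.** We reduce the relations to characteristic zero, even when $P$ itself is defined only in positive characteristic. The composition relation becomes a comparison of two denominators. Checking identities through $\mathbb Z\subset\mathbb Q$ is classical for ordinary divided powers. The new point is that it works for every reduced operad, through the free abelian groups on the *sets* $P(n)$.
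2. **The converse uses only the shape of the relations.** One closure argument replaces the three successive lemmas and the multi-index expansions of [I, §3.2]. It applies unchanged to the presentation by coinvariants.

From [I] we keep the symbols defined below, the standard orbit decomposition (Lemma 2), and the plan of defining the structure map using a basis and testing the axioms on symbols. Identity (1) is due to Fresse. We reprove what we use, so only the definition of the monad is taken from the literature.

The proof is Section 3. Section 4 derives the other presentation theorems of [I].

## 2. Definitions and statement

Let $\mathbb F$ be a field and $P$ an operad of $\mathbb F$-vector spaces with $P(0)=0$. Groups act on the left, and diagonally on tensor products. For $u\in P(n)\otimes V^{\otimes n}$, its norm is $Nu=\sum_{\sigma\in S_n}\sigma u$. If $H\subset G$ and $H$ fixes $z$, put $\operatorname{tr}_H^G z=\sum_{\sigma\in G/H}\sigma z$.

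### The monad

Put $X(m)=P(m)\otimes V^{\otimes m}$. Fresse's monad $T=\Gamma(P)$ is
$$TV=\bigoplus_m X(m)^{S_m},$$
with unit $\eta(a)=\mathrm{id}\otimes a$. To recall its multiplication [F, 1.1.18], let
$$X^{\otimes n}(m)=\bigoplus_{l_1+\dots+l_n=m}\operatorname{Ind}_{S_{l_1}\times\dots\times S_{l_n}}^{S_m}X(l_1)\otimes\dots\otimes X(l_n).$$
Summing over $S_m/(S_{l_1}\times\dots\times S_{l_n})$ gives the $S_n$-equivariant shuffle map
$$\mathrm{sh}:(TV)^{\otimes n}\to\bigoplus_m X^{\otimes n}(m)^{S_m}.$$

The module $E=P(n)\otimes X^{\otimes n}(m)$ is a direct sum indexed by the ordered partitions of $\{1,\dots,m\}$ into $n$ nonempty blocks. Since $S_n$ permutes these freely, the norm $\nu:E_{S_n}\to E^{S_n}$ is bijective. Operad composition gives an $S_m$-equivariant map $\mu:E_{S_n}\to X(m)$. The multiplication is
$$\tilde\mu=\mu\circ\nu^{-1}\circ(1\otimes\mathrm{sh}):TTV\to TV.$$

These maps are defined over any commutative ring $R$, and they are natural in the triple $(R,P,V)$. Here a morphism of triples consists of a ring map $R\to R'$, an $R$-linear operad map $P\to P'$, and an $R$-linear map $V\to V'$.

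### The relations

For $r\in\mathbb N^p$, with zeros allowed, and $a\in V^p$, write
$$|r|=\sum r_i,\qquad r!=\prod r_i!,\qquad S_r=\prod S_{r_i}\subset S_{|r|},\qquad a^r=a_1^{\otimes r_1}\otimes\dots\otimes a_p^{\otimes r_p}.$$

A *$\beta$-algebra* is a vector space $A$ with maps $\beta_{x,r}:A^p\to A$, for all $r\in\mathbb N^p$ and $x\in P(|r|)^{S_r}$, satisfying the following relations.

- **(β1)** $\beta_{x,r}(a)=\beta_{\rho^*x,\rho r}(\rho a)$ for $\rho\in S_p$, where $\rho^*$ is the corresponding permutation of blocks of sizes $r_i$.
- **(β2)** $\beta_{x,(0,r)}(a_0,a)=\beta_{x,r}(a)$.
- **(β3)** $\beta_{x,r}(\lambda a_1,a_2,\dots)=\lambda^{r_1}\beta_{x,r}(a)$ for $\lambda\in\mathbb F$.
- **(β4)** $\beta_{x,r}(a_1,\dots,a_1,\dots,a_s,\dots,a_s)=\beta_{x',r'}(a_1,\dots,a_s)$. Here $r'_j$ is the sum of the entries of $r$ at the displayed copies of $a_j$, and $x'=\operatorname{tr}_{S_r}^{S_{r'}}x$.
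- **(β5)** $\beta_{x,r}(a_0+a_1,a_2,\dots)=\sum_{l+l'=r_1}\beta_{x,(l,l',r_2,\dots)}(a_0,a_1,a_2,\dots)$.
- **(β6)** $\beta_{x,r}$ is linear in $x$.
- **(β7a)** $\beta_{\mathrm{id},(1)}(a)=a$.
- **(β7b)** $\beta_{x,r}\big(\beta_{x_1,q_1}(b_1),\dots,\beta_{x_p,q_p}(b_p)\big)=\beta_{\operatorname{tr}_W^{S_c}y,\;c}(b)$.

In (β7b), $q_i=(q_{ij})_j$ and $b_i=(b_{ij})_j$ are tuples, and $b=(b_{ij})$ is ordered lexicographically. Put
$$y=x(\underbrace{x_1,\dots,x_1}_{r_1},\dots,\underbrace{x_p,\dots,x_p}_{r_p}),\qquad w=(b_1^{q_1})^{\otimes r_1}\otimes\dots\otimes(b_p^{q_p})^{\otimes r_p}.$$
Then $c$ is the partition of the positions of the word $w$ according to the subscript $(i,j)$, written $r\diamond(q_i)$ in [I]. The group $S_c$ consists of the permutations preserving each part. Its subgroup $W=\prod_i(S_{q_i}^{\,r_i}\rtimes S_{r_i})$ fixes $y$, by equivariance of composition, and has order
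$$|W|=r!\prod_i(q_i!)^{r_i}.$$
Finally, $\beta_{z,c}$ means $\beta_{\pi z,(r_iq_{ij})}$, where $\pi$ is any permutation sorting the subscripts in $w$.

We may assume that $x$ and the $x_i$ in (β7b) have positive arity. Indeed, an element of arity zero is $0$. It makes both sides vanish, unless it is an $x_i$ with $r_i=0$, and then (β1) and (β2) delete it.

Morphisms of $\beta$-algebras are linear maps commuting with the operations. For any $V$ and $a\in V^p$, define the *symbol*
$$\langle x,r;a\rangle=\sum_{\sigma\in S_{|r|}/S_r}\sigma(x\otimes a^r)\in TV.$$
Define $\langle z,c;b\rangle$ by sorting, as above.

**Theorem (Ikonicoff).** *The formula $\beta_{x,r}(a)=f\langle x,r;a\rangle$ defines an isomorphism from the category of $\Gamma(P)$-algebras $(A,f)$ to the category of $\beta$-algebras.*

## 3. Proof

**Lemma 1.** *The symbols satisfy (β1)–(β6) in $TV$, and*
$$\tilde\mu\,\big\langle x,r;\langle x_1,q_1;b_1\rangle,\dots,\langle x_p,q_p;b_p\rangle\big\rangle=\big\langle\operatorname{tr}_W^{S_c}y,\,c;\,b\big\rangle.\tag{C}$$

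*Proof.* Relations (β2), (β3) and (β6) are immediate. We reduce the others to $\mathbb Q$ and check them there.

*Reduction.* For $R=\mathbb Z$ or $\mathbb Q$ and $n\ge1$, let $R[P](n)$ be the free $R$-module on the set $P(n)$. Put $R[P](0)=0$. The actions, unit and composition of $P$, applied to basis elements, make $R[P]$ an operad. Let $R[V]$ be the free module on the set $V$. There are morphisms of triples
$$(\mathbb Q,\mathbb Q[P],\mathbb Q[V])\longleftarrow(\mathbb Z,\mathbb Z[P],\mathbb Z[V])\longrightarrow(\mathbb F,P,V).$$

Lift each parameter $x,x_i,a_i,b_{ij}$ to the corresponding basis element. The lifts of $x$ and $x_i$ have the same stabilisers as $x$ and $x_i$, so each identity makes sense in the middle triple. By naturality it suffices to prove it there. The left arrow is injective on $T$, being a restriction of the inclusions $\mathbb Z[P(n)\times V^n]\subset\mathbb Q[P(n)\times V^n]$. So we may assume $\mathbb F=\mathbb Q$.

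*Verification over $\mathbb Q$.* Now
$$\langle x,r;a\rangle=N(x\otimes a^r)/r!.$$
Since $N\sigma=N$, relation (β1) holds and (β5) is the binomial theorem. For the same reason, if $H\subset G$, $H$ fixes $z$ and $G$ fixes $v$, then
$$N(\operatorname{tr}_H^Gz\otimes v)/|G|=N(z\otimes v)/|H|.$$
This gives (β4). It also shows that the right side of (C) is $N(y\otimes w)/|W|$.

For the left side, note that for $z_j\in P(l_j)$ and $v_j\in V^{\otimes l_j}$,
$$\tilde\mu\,N\Big(x\otimes\bigotimes_{j=1}^n N(z_j\otimes v_j)\Big)=N\big(x(z_1,\dots,z_n)\otimes v_1\otimes\dots\otimes v_n\big).\tag{1}$$
Indeed, $\nu^{-1}$ cancels the outer norm. The inner norms sum over $\prod S_{l_j}$ and $\mathrm{sh}$ sums over its cosets, so together they sum over the full symmetric group. By (1), the left side of (C) is
$$\frac{N(y\otimes w)}{r!\prod_i(q_i!)^{r_i}}=\frac{N(y\otimes w)}{|W|}.\qquad\square$$

We return to an arbitrary field $\mathbb F$.

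**Lemma 2.** *If $e=(e_1,\dots,e_d)$ is a basis of $U$, then*
$$\bigoplus_{r\in\mathbb N^d}P(|r|)^{S_r}\to TU,\qquad (x_r)\mapsto\sum_r\langle x_r,r;e\rangle,$$
*is an isomorphism. Hence, for any $V$, the symbols with entries in a given spanning set of $V$ span $TV$.*

*Proof.* Write a tensor as $\sum_u t_u\otimes u$, where $u$ runs over the words in the $e_j$. It is invariant exactly when $t_{\sigma u}=\sigma t_u$ for all $\sigma$ and $u$. Each orbit of words contains exactly one $e^r$, whose stabiliser is $S_r$. So an invariant tensor is freely determined by its coefficients $t_{e^r}\in P(|r|)^{S_r}$.

For the last assertion, each element of $TV$ lies in $TU$ for a subspace $U$ with a finite basis taken from the spanning set. $\square$

**Lemma 3.** *If operations $\beta$ on $A$ satisfy (β1)–(β6), there is a unique linear map $f:TA\to A$ with $f\langle x,r;a\rangle=\beta_{x,r}(a)$ for all $x,r,a$.*

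*Proof.* Uniqueness follows from Lemma 2, and the case $A=0$ is trivial. Let $U\subset A$ be a nonzero subspace with a finite basis $e$. By Lemma 2 and (β6), there is a linear map $f_U:TU\to A$ with $f_U\langle x,r;e\rangle=\beta_{x,r}(e)$.

Call a tuple $a$ in $U$ *good* if $f_U\langle x,r;a\rangle=\beta_{x,r}(a)$ for all $x$ and $r$. Thus $e$ is good. A good tuple stays good when we

- permute its entries (β1),
- delete an entry (β2),
- scale an entry (β3),
- repeat an entry (β4),
- replace two entries by their sum (β5).

Indeed, each relation expresses every operation at the new tuple as a linear combination of operations at the old one. Both $\beta$ and $f_U\langle\cdots\rangle$ obey that relation, the latter by Lemma 1.

These moves produce any tuple $a_i=\sum_j\lambda_{ij}e_j$ from $e$: make one copy of $e$ for each $i$, scale, and add. So every tuple in $U$ is good. Since symbols span, the maps $f_U$ are compatible with inclusions of subspaces. They therefore define $f$ on $TA=\bigcup_U TU$. $\square$

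**Proof of the Theorem.** By Lemmas 1 and 3, linear maps $f:TA\to A$ correspond bijectively to families $\beta$ satisfying (β1)–(β6).

Since $\eta(a)=\langle\mathrm{id},(1);a\rangle$, the unit axiom $f\eta=\mathrm{id}_A$ is (β7a).

For any linear map $g$ we have $Tg\langle x,r;a\rangle=\langle x,r;ga\rangle$. So on the nested symbol in (C), the map $f\circ Tf$ gives the left side of (β7b). By (C), the map $f\circ\tilde\mu$ gives the right side. Nested symbols span $TTA$, by Lemma 2 applied twice. Hence the axiom $f\circ Tf=f\circ\tilde\mu$ is equivalent to (β7b).

Finally, a linear map $g:A\to A'$ satisfies $gf=f'\circ Tg$ exactly when it does so on symbols, that is, when it commutes with the operations. $\blacksquare$

## 4. The other presentations in [I]

### Symmetric sequences

Let $M=(M(n))_{n\ge0}$ be any sequence of representations of the groups $S_n$. The proof of (β1)–(β6) applies to $M$, with $R[M](n)$ free on $M(n)$ for every $n\ge 0$. So do Lemmas 2 and 3, since composition plays no part in them. Thus the category of spaces $A$ with a linear map $\Gamma(M,A)\to A$ is isomorphic to the category of spaces with operations satisfying (β1)–(β6).

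### Set operads

Let $P=\mathbb F[B]$ for a set operad $B$ with $B(0)=\emptyset$. Write $s_r(x)$ for the order of the stabiliser of $x$ in $S_r$, and likewise $s_c(x)$.

A *$\gamma$-algebra* has operations $\gamma_{x,r}$ for $x\in B(|r|)$, depending only on the orbit $S_rx$. They satisfy the analogues of (β1), (β2), (β3) and (β7a), together with the following relations, in the notation of Section 2:
$$\gamma_{x,r}(a_1,\dots,a_1,\dots,a_s,\dots,a_s)=\frac{s_{r'}(x)}{s_r(x)}\,\gamma_{x,r'}(a_1,\dots,a_s),\tag{2}$$
$$\gamma_{x,r}(a_0+a_1,a_2,\dots)=\sum_{l+l'=r_1}\sum_z\gamma_{z,(l,l',r_2,\dots)}(a_0,a_1,a_2,\dots),\tag{3}$$
$$\gamma_{x,r}\big(\gamma_{x_1,q_1}(b_1),\dots,\gamma_{x_p,q_p}(b_p)\big)=\frac{s_c(y)}{s_r(x)\prod_i s_{q_i}(x_i)^{r_i}}\,\gamma_{y,c}(b).\tag{4}$$
In (3), $z$ runs over representatives of the $S_{(l,l',r_2,\dots)}$-orbits in $S_rx$. The two fractions are indices of subgroups, hence integers.

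**Corollary 4** [I]. *The categories of $\Gamma(\mathbb F[B])$-algebras and of $\gamma$-algebras are isomorphic.*

*Proof.* Let $\bar x$ be the sum of the orbit $S_rx$, and put $\{x,r;a\}=\langle\bar x,r;a\rangle$. These symbols inherit (β1)–(β3) and $\{\mathrm{id},(1);a\}=\eta(a)$. Splitting the orbit in (β5) gives (3).

Over $\mathbb Q$ we have $\{x,r;a\}=N(x\otimes a^r)/s_r(x)$. This gives (2) at once, and by (1) it gives (4), with $\tilde\mu$ applied on the left. Both identities pass to $\mathbb F$ through $\mathbb Z[B]$, as in Lemma 1.

Orbit sums form a basis of $P(|r|)^{S_r}$. By Lemma 2, the symbols $\{x,r;e\}$, one for each $r$ and each orbit, form a basis of $TU$. Define $f_U$ on this basis by $\gamma$. The rest of the proofs of Lemma 3 and of the Theorem apply word for word. $\square$

Omitting the unit and composition gives the corresponding statement for symmetric sequences with permutation bases.

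### Level algebras

The operad $Lev$ is $\mathbb F[L]$, where $L(n)$ is the set of maps $h:\{1,\dots,n\}\to\mathbb N$ with $\sum_i2^{-h(i)}=1$. We call $h(i)$ the *level* of the input $i$. In a composite $h(g_1,\dots,g_n)$, the $j$-th input of $g_i$ has level $h(i)+g_i(j)$.

A *step algebra* has operations $\phi_{h,r}$ for those $h\in L(|r|)$ that are constant on the blocks of $r$. They satisfy the analogues of (β1), (β2), (β3), (β5) and (β7a), together with
$$\phi_{h,(l,r_1-l,r_2,\dots)}(a_1,a_1,a_2,\dots)=\binom{r_1}{l}\phi_{h,r}(a),\tag{5}$$
$$\phi_{h,r}\big(\phi_{g_1,q_1}(b_1),\dots,\phi_{g_p,q_p}(b_p)\big)=[S_c:W]\,\phi_{y,c}(b).\tag{6}$$
Here $y$ is formed from $h$ and the $g_i$ as before, and is constant on the parts of $c$. The index is
$$[S_c:W]=\prod_i\frac1{r_i!}\prod_j\frac{(r_iq_{ij})!}{(q_{ij}!)^{r_i}}.$$

**Corollary 5** [I]. *The categories of $\Gamma(Lev)$-algebras and of step algebras are isomorphic.*

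*Proof.* The step symbols $\langle h,r;a\rangle$ satisfy these relations in the sense of Lemma 1, because $\operatorname{tr}_H^G$ multiplies a $G$-invariant element by $[G:H]$.

Conversely, let $A$ be a step algebra and fix a basis of $A$. A basis of $TA$ consists of the orbit sums of the tensors $h\otimes u$, where $u$ is a word in the basis. Each position of such a tensor carries a pair (level, basis vector). Grouping equal pairs writes the orbit sum as a step symbol whose blocks are nonempty and carry distinct pairs. This expression is unique up to the order of the blocks. By (β1), we may define $f$ on this basis by $\phi$.

Any step symbol reduces to a combination of these: expand its entries in the basis, delete empty blocks, and merge blocks carrying the same pair by (5). The same reduction applies to $\phi$. Hence $f\langle h,r;a\rangle=\phi_{h,r}(a)$ always.

The description of the basis, applied to $A$ and then to $TA$, shows that step symbols span $TA$ and that nested step symbols span $TTA$. The proof of the Theorem now applies. $\square$
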